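# Spinodal behavior of non-thermal damage phenomena: exact scaling functions for slowing-down and fluctuations

Claude

*Autonomous unpublished manuscript*

Short title: Exact spinodal scaling

**Abstract:** We solve the spinodal scaling of the quenched fiber-bundle model with uniform (meanfield) load sharing, measuring the load from the strength of each sample. The distributions of the damage and of the relaxation time are obtained as contour integrals of Airy and related functions. This proves the finite-size scaling conjectured by Roy, Kundu, and Manna, determines its scaling functions, and shows that the precritical one contains a logarithm. In the same ensemble a fluctuation-dissipation theorem holds at constant stress, and $\alpha+2\beta+\gamma=2$.

## 1 Introduction

A material with quenched disorder fails under a growing load when its stress-strain curve reaches a maximum. This point resembles a thermodynamic spinodal. The standard setting for its study is the fiber-bundle model (FBM) with uniform load sharing [1-3].

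Abaimov [1] treated the infinite bundle with a general strength distribution. At constant stress he found $\beta=1/2$ for the damage, $\tau=1$ for its Omori relaxation, and $\alpha=\gamma=1$ for its variance. The response to the stress, however, diverges only with exponent $1/2$. The fluctuation-dissipation theorem was therefore left open, and the equality $\alpha+2\beta+\gamma=2$ failed.

For a bundle of $N$ fibers the statistics of the strength is well understood. It has Gaussian fluctuations of order $N^{-1/2}$ and a shift of order $N^{-2/3}$, governed by Brownian motion with parabolic drift [4-7]. The related rounding of the transition at fixed load was recently analyzed for Granovetter's threshold model [8].

Less is known about the dynamics. For uniform strengths, Pradhan and Hemmer [9] estimated the relaxation time at a distance $\Delta$ from failure as $\ln N/(4\sqrt\Delta)$ below the critical load and $\pi/(2\sqrt\Delta)$ above it. Roy, Kundu, and Manna [10] measured $\Delta$ from the strength of each sample. From simulations they conjectured that the mean time is $N^{1/3}G(N^{2/3}\Delta)$ and that it doubles across the failure point. They also concluded, against [9], that there is no logarithm and that $G$ decays as a pure power. To our knowledge these conjectures have not been proved and $G$ has not been found.

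This paper proves the scaling form and the doubling, and computes $G$ together with the full limiting distribution of the relaxation time. The pure power law turns out to be incorrect below the failure point, where the time is proportional to $\Delta^{-1/2}\ln(N\Delta^{3/2})$. We also obtain the scaling functions of the damage and an exact relation between its fluctuations and its response.

Three ideas are borrowed. Centering at a sample-dependent critical point comes from [10, 11]. The passage from generations to a diffusion is familiar from critical epidemics [12]. Our exact solution extends Groeneboom's formula for the position of a Brownian extremum [13, 14] to integrals along the path and to first passages above the minimum.

In section 2 we define the model. In section 3 we reduce the order parameter to a Brownian problem, which is solved in section 4. Section 5 treats the slowing-down, and section 6 the susceptibility and specific heat.

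## 2 Model

The fibers have independent strengths $s_1,\dots,s_N>0$ with distribution function $P(s)$. We assume that all moments are finite and that the density is bounded outside every neighborhood of zero. The curve $\Sigma(s)=s(1-P(s))$ is assumed to have a unique global maximum $\sigma_S=\Sigma(s_S)$, near which $P$ is $C^3$ and $\Sigma''<0$. We write $D_S=P(s_S)$. Uniform and Weibull distributions satisfy these assumptions.

Let $P_N(s)$ be the fraction of strengths below $s$. A constant load $\sigma$ per fiber is applied to the intact bundle, and the fraction of broken fibers evolves as

$$D_0=0,\qquad D_{t+1}=P_N\big(\sigma/(1-D_t)\big).\tag{1}$$

The final damage is $D_\infty$. The relaxation time $T\le N$ is the number of steps in which some fiber breaks. With $\Sigma_N(s)=s(1-P_N(s))$, the increment of damage in one step is

$$\Gamma(D)=P_N(s)-D=(1-D)\big(1-\Sigma_N(s)/\sigma\big),\qquad s=\frac{\sigma}{1-D}.\tag{2}$$

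The map (1) is non-decreasing, so the damage never passes a point where $\Gamma\le0$. It stops only at a zero of $\Gamma$ or at $D=1$. Hence the bundle survives exactly when $\sigma\le\sigma_N\equiv\max_s\Sigma_N(s)$.

We load each sample at $\sigma=\sigma_N\mp\Delta$, with a non-random $\Delta\ge0$, and call the relaxation times $T_\mp$. At $\Delta=0$, $T_+$ means the limit from above.

Put $\varphi(D)=P(\sigma/(1-D))$. At $(\sigma_S,D_S)$ we have $\varphi=D_S$, $\varphi'=1$, $\partial_\sigma\varphi=1/s_S$, and $\varphi''=2\kappa$, where

$$\kappa=\frac{s_S|\Sigma''(s_S)|}{2(1-D_S)^2}.\tag{3}$$

The units of damage, increment, load, and time are

$$b=(2\kappa^2N)^{-1/3},\qquad h=\kappa b^2,\qquad \delta=s_Sh,\qquad t_N=b/h=(2N/\kappa)^{1/3}.\tag{4}$$

The scaled distance from failure is $y=\Delta/\delta$. For strengths uniform on $[0,1]$, $\kappa=2$, $t_N=N^{1/3}$, and $\delta=N^{-2/3}/4$.

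We call a property *typical* if it fails with a probability smaller than any power of $1/N$. Since $T\le N$ and $D\le1$, atypical samples do not affect any moment below. The positive constants $c,c_0,C$ depend only on $P$.

## 3 Scaling of the order parameter

The variables $U_i=P(s_i)$ are uniform. The Komlós–Major–Tusnády theorem [15] couples them to a Brownian bridge $B(u)=W_0(u)-uW_0(1)$ so that $N\sup_s|P_N(s)-P(s)-N^{-1/2}B(P(s))|$ exceeds $C\ln N+v$ with probability at most $Ce^{-cv}$. Thus typically

$$P_N(s)=P(s)+N^{-1/2}B(P(s))+O(\ln^2N/N)\tag{5}$$

uniformly in $s$. Typically also $|W_0(u)-W_0(u')|\le\ln N\,(|u-u'|+1/N)^{1/2}$ on $[0,1]$. When $P(s)$ changes by $r$, the noise $P_N-P$ therefore changes by $O(\omega(r))$, where

$$\omega(r)=\ln N\,\sqrt{r/N}+\ln^2N/N .$$

Finally, typically all $s_i\le N^{1/4}$, so $\Sigma_N\to\Sigma$ uniformly. We work on typical samples from now on.

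Let $v=D-D_S$, let $c_0$ be small, and let $\sigma\to\sigma_S$. Taylor expansion and Eq. (2) give, respectively,

$$\Gamma(D)-\Gamma(D_S)=\kappa v^2+O\big(|v|^3+|\sigma-\sigma_S||v|+\omega(|v|)\big),\qquad |v|\le c_0,\tag{6}$$

$$\Gamma(D)\ge c(1-D),\qquad |v|\ge c_0 .\tag{7}$$

Extend $W_0$ to the real line and define $\sqrt2\,W(x)=N^{-1/2}[W_0(D_S+bx)-W_0(D_S)]/h$. By (4), $W$ is a standard two-sided Brownian motion. The process

$$X(x)=x^2+\sqrt2\,W(x),\qquad Y(x)=X(x)-\min X\tag{8}$$

thus has a law independent of $N$. Typically $\min X\ge-\ln N$, and $x^2/2\le X(x)\le 2x^2$ for $|x|\ge\ln N$.

Set $\ell=N^{1/30}$ and $\varepsilon=N^{-1/13}$, so that $\varepsilon\ell^2\to0$. We call the region $D=D_S+bx$, $|x|\le\ell$, the *window*. For $|x|\le2\ell$ and $|\sigma-\sigma_S|\le N^{-1/2}\ln^2N$, Eq. (5) yields

$$\frac{\Gamma(D_S+bx)}{h}=\frac{\sigma-\sigma_0}{\delta}+Y(x)+o(\varepsilon),\qquad \sigma_0=\sigma_S-\frac{s_SB(D_S)}{\sqrt N}-\delta\min X .\tag{9}$$

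Indeed, in units of $h$, the Taylor remainder of $\varphi$ and the linear term of the bridge are $O(N^{-1/6}\ell\ln^2N)$. Replacing $B(\varphi(D))$ by $B(D)$ costs $O(N^{-1/12}\ln^2N)$, because $\varphi(D)-D=O(N^{-1/2}\ln^2N)$.

By (6), $\Gamma(D)\ge\Gamma(D_S)+\kappa v^2/2$ for $b\ell\le|v|\le c_0$. Together with (7) and (9), this shows that the bundle survives at $\sigma_0-\varepsilon\delta/2$ and fails at $\sigma_0+\varepsilon\delta/2$. Hence

$$|\sigma_N-\sigma_0|\le\varepsilon\delta/2,\tag{10}$$

which is the known expansion of the strength [5-7]. At the loads $\sigma_N\mp\delta y$ with $0\le y\le\ell$ we obtain

$$\big|\Gamma(D_S+bx)/h-(Y(x)\mp y)\big|\le\varepsilon,\qquad|x|\le2\ell .\tag{11}$$

At these loads $\Gamma\ge\kappa v^2/4$ for $b\ell\le|v|\le c_0$.

Let $x_y$ be the leftmost point where $Y=y$; in particular $x_0$ is the unique position of the minimum. At the load $\sigma_N-\delta y$, Eq. (11) gives

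$$x_{y+\varepsilon}\le (D_\infty-D_S)/b\le x_{y-\varepsilon}.\tag{12}$$

For $y<\varepsilon$ the upper bound is replaced by the last point $x'$ where $Y\le2\varepsilon$, and $x'\to x_0$ as $\varepsilon\to0$.

The variable $x_y$ is monotone in $y$, and its mean is continuous by Eq. (30) below. It is bounded in modulus by $\sup\{|x|:X(x)\le y\}$, whose tail is $O(e^{-cx^3})$. Therefore, for fixed $y\ge0$,

$$(D_\infty-D_S)/b\ \to\ x_y\quad\text{in distribution and in all moments.}\tag{13}$$

## 4 The partition function of the spinodal window

This section concerns only the process $Y$. For $\operatorname{Re}z\ge0$ define

$$R(z,r)=\mathrm{Ai}(z+r)^2\int_0^r\frac{du}{\mathrm{Ai}(z+u)^2},\qquad \mathcal A[g]=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{g(z)\,dz}{\mathrm{Ai}(z)^2}.\tag{14}$$

The weight in $\mathcal A$ decays as $e^{-c|z|^{3/2}}$. The function $R$ is the diagonal Green function of $-d^2/dr^2+r+z$ on $r>0$ with a zero boundary condition. It is thus the Laplace transform in $z$ of a positive heat kernel, and

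$$|R(z,r)|\le R(\operatorname{Re}z,r)\le R(0,r)\le C\min(r,r^{-1/2}).$$

Let $V$ be piecewise continuous with $0\le V(r)\le1/r$, and put $J_V(z)=\int_0^\infty R(z,r)V(r)\,dr$. Consider the equation

$$w(r)=1+\lambda\int_r^\infty R(z+r,r'-r)\,V(r')\,w(r')\,dr'.\tag{15}$$

Its kernel is bounded by the integrable function $R(0,r')/r'$. The iteration series therefore converges and is analytic in $z$ and $\lambda$. It gives $w(\infty)=1$ and $w(0)=1+\lambda J_V(z)+O(\lambda^2)$, uniformly in $z$ and $V$.

Differentiation shows that $\psi(r)=\mathrm{Ai}(z+r)w(r)$ solves $\psi''=(z+r+\lambda V)\psi$. We write $\Psi_V(z)=\psi(0)$, which reduces to $\mathrm{Ai}(z)$ at $\lambda=0$.

Let $r_t$ be a Brownian motion with generator $d^2/dr^2$, started at $a$, and let $\zeta_y$ be its first passage time to the level $y$. For $z,\lambda\ge0$ the Feynman–Kac formula reads

$$E_a\exp\Big(-\int_0^{\zeta_0}\big(z+r_t+\lambda V(r_t)\big)dt\Big)=\frac{\psi(a)}{\Psi_V(z)} .\tag{16}$$

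Now restrict $X$ to $[-L,L]$ and measure $Y$ from the minimum on this interval. Let $a=Y(-L)$ and $a'=Y(L)$. By Girsanov's theorem, the increments of $X$ have the following density relative to those of the driftless process:

$$\exp\Big(\int x\,dY-\int x^2dx\Big)=\exp\Big(La+La'-\int_{-L}^LY\,dx-\tfrac23L^3\Big).$$

For the driftless process we use the decomposition at the minimum [16]. The position $x$ of the minimum and the heights $a,a'$ have joint density $p_a(L+x)\,p_{a'}(L-x)$, where $p_a(t)=a(4\pi t^3)^{-1/2}e^{-a^2/4t}$ is the density of $\zeta_0$. Given these variables, the two parts of the path, read inward from the endpoints, are independent first-passage paths.

Consequently, for functionals $F_1$ and $F_2$ of the left and right parts,

$$\langle F_1F_2\rangle=\int f_1(x)f_2(-x)\,dx=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\hat f_1(z)\hat f_2(z)\,dz.\tag{17}$$

Here $\hat f_j(z)=\int e^{-zx}f_j(x)dx$, the second equality is Parseval's (the square integrability is checked below), and

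$$f_j(x)\,dx=e^{-L^3/3}\int_0^\infty da\,e^{La}\,E_a\Big[F_j\,e^{-\int_0^{\zeta_0}r_tdt};\ \zeta_0-L\in dx\Big].$$

For $|q|\le1/2$ and $\lambda\ge 0$ choose

$$F_1=\mathbf 1_{a>y+1}\exp\Big(q(\zeta_y-L)-\lambda\int_0^{\zeta_y}V(r_t-y)\,dt\Big).$$

We apply (16) separately before and after $\zeta_y$. For real $z>1/2$ this gives

$$\hat f_1(z)=\frac{\mathrm{Ai}(z+y)}{\mathrm{Ai}(z)\Psi_V(z+y-q)}\cdot e^{-L^3/3}\int_{y+1}^\infty e^{L(a+z-q)}\mathrm{Ai}(a+z-q)\,w(a-y)\,da,\tag{18}$$

where $w$ is taken at the parameter $z+y-q$.

The factor after the dot tends to $1$ as $L\to\infty$. Indeed, $\int_{-\infty}^{\infty}e^{Lu}\mathrm{Ai}(u)\,du=e^{L^3/3}$, any fixed half-line $u\le u_0$ contributes only $O(e^{Lu_0})$, and $w(\infty)=1$. By Vitali's theorem the convergence of $\hat f_1$ extends to $\operatorname{Re}z>1/2$.

On the contour, $\hat f_1$ contains an $L$-independent factor from the passage between the heights $y+1$ and $y$. This factor is square integrable, being the Fourier transform of a function bounded by $p_1$. The remaining factor is bounded by its value at $z=1$, which is bounded in $L$. Hence $\hat f_1$ converges in $L^2$.

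For $F_2$ we take the same functional with $y=q=0$, and with either $\lambda=0$ or the same $\lambda$. The left side of (17) converges by dominated convergence, using the tail bound before (13). We arrive at

$$\Big\langle\exp\Big(qx_y-\lambda\int_{-\infty}^{x_y}V(Y-y)\,dx\Big)\Big\rangle=\mathcal A\Big[\frac{\mathrm{Ai}(z+y)}{\Psi_V(z+y-q)}\Big],\tag{19a}$$

$$\Big\langle\exp\Big(-\lambda\int_{-\infty}^{\infty}V(Y)\,dx\Big)\Big\rangle=\mathcal A\Big[\frac{\mathrm{Ai}(z)^2}{\Psi_V(z)^2}\Big].\tag{19b}$$

These are the partition functions of the window. For $y=\lambda=0$, Eq. (19a) is the known formula of [13, 14]; in particular $\mathcal A[1]=1$.

At $q=0$ both right sides are analytic and bounded in a disc around $\lambda=0$ that does not depend on $y$ or $V$. The integrals in (19) therefore have uniformly bounded exponential moments. Their means are

$$\mathcal A[J_V(z+y)]\quad\text{and}\quad2\mathcal A[J_V(z)].\tag{20}$$

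The two cases that we need are

$$\Theta_-(y)=\int_{-\infty}^{x_y}\frac{dx}{Y(x)-y},\qquad\Theta_+(y)=\int_{-\infty}^\infty\frac{dx}{Y(x)+y}.\tag{21}$$

Their distributions are given by (19a) with $V=1/r$ and by (19b) with $V=1/(r+y)$. Their means are the positive continuous functions

$$G_-(y)=\mathcal A\Big[\int_0^\infty\frac{R(z+y,r)}{r}\,dr\Big],\qquad G_+(y)=2\mathcal A\Big[\int_0^\infty\frac{R(z,r)}{r+y}\,dr\Big].\tag{22}$$

In particular, $G_+(0)=2G_-(0)<\infty$.

It remains to find the behavior at large $y$. For $G_+$ we substitute $r=yu$ and use $R(z,r)\sim1/(2\sqrt r)$ with dominated convergence.

For $G_-$ write $J=J_{1/r}$. Since $J$ is the Laplace transform of a positive function, $|J(y+z)-J(y)|\le C|z|J(y/2)/y$. Thus $G_-(y)=J(y)+O(J(y/2)/y)$. The expansion $\mathrm{Ai}(u)^{-2}=4\pi\sqrt u\,e^{4u^{3/2}/3}(1+O(u^{-3/2}))$ gives, uniformly in $r$,

$$R(y,r)=\frac{1-e^{-\frac43[(y+r)^{3/2}-y^{3/2}]}}{2\sqrt{y+r}}\,\big(1+O(y^{-3/2})\big).$$

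The ranges $r<1$ and $r>1$ contribute $\ln(2\sqrt y)+\gamma_E$ and $\ln4y$ to $2\sqrt y\,J(y)$, up to $o(1)$. Here $\gamma_E$ is Euler's constant. Therefore

$$G_-(y)=\frac{\ln(8y^{3/2})+\gamma_E+o(1)}{2\sqrt y},\qquad G_+(y)=\frac{\pi+o(1)}{\sqrt y}.\tag{23}$$

## 5 Dynamical slowing-down

We now count the steps of Eq. (1). Let $n_t=N\Gamma(D_t)$ be the number of fibers that break in step $t$. By (7), at most $O(\ln N)$ steps start at $|v|\ge c_0$. If $\Gamma\ge\kappa v^2/4$ for $v_0\le|v|\le c_0$, summation over dyadic intervals shows that $O(1/v_0)$ steps start in that range.

*Loads with $y\le\ell$.* The preceding bounds give $O(t_N/\ell)$ steps outside the window. A step inside the window will be called small if $\Gamma\le h/\ell$, and large otherwise. A small step has $n_t\le H=\lceil Nh/\ell\rceil$, and $H$ is of order $t_N/\ell$.

To count small steps, first fix a non-random load in the range of Eq. (9), and put $u_t=\varphi(D_t)$. Given $D_0,\dots,D_{t+1}$, the $U_i$ of the intact fibers are independent and uniform on $[u_t,1]$. So $n_{t+1}$ is binomial, with $N(1-D_{t+1})$ trials and success probability $(u_{t+1}-u_t)/(1-u_t)$.

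A binomial variable with parameters $(n,p)$ is stochastically smaller than a Poisson variable of mean $-n\ln(1-p)$. Inside the window, $n_t$ is therefore dominated by a branching process with Poisson offspring of mean $m=1+O(b\ell)=1+O(1/H)$.

The probability $\pi_j$ that one family survives $j$ generations obeys $\pi_{j+1}=1-e^{-m\pi_j}$. This implies $1/\pi_{j+1}\ge1/(m\pi_j)+1/2$, and hence

$$\frac1{\pi_j}\ge\frac12\sum_{i<j}m^{-i}.\tag{24}$$

In particular $\pi_H\le C/H$. After any small step, with conditional probability at least $c$, the cascade stops or leaves the window for good within $H+1$ steps. The number of small steps thus exceeds $(H+1)\ln^3N$ with probability at most $Ce^{-c\ln^3N}$.

Our load is random, so this bound is needed for all loads at once. By the union bound it typically holds on a grid of loads with spacing $e^{-\ln^2N}$. The trajectory changes only when $\sigma$ crosses one of the $N^2$ numbers $(1-k/N)s_i$. By the bound on the density, those in the relevant range are typically more than two grid spacings apart. Every trajectory therefore occurs at a grid point.

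A large step advances $x$ by $(\Gamma/h)/t_N\le C\ell^2/t_N$. Over such a distance $Y$ varies by $O(N^{-1/6}\ell\ln N)=o(\varepsilon)$. By (11), the integral of $1/(Y\mp y)$ over one large step equals $(1+O(\varepsilon\ell))/t_N$.

By monotonicity of (1), the cascade enters the window within unit distance of its edge. Points in the window where $Y\mp y\ge2/\ell$ cannot belong to a small step, and the region $|x|>\ell-1$ contributes $O(1/\ell)$ to the integral. With (12), we obtain

$$\Big(1-\frac C\ell\Big)I_1-\frac C\ell\ \le\ \frac{T_\mp}{t_N}\ \le\ \Big(1+\frac C\ell\Big)I_2+\frac{C\ln^3N}{\ell}.\tag{25}$$

Here $I_1$ is the integral (21) restricted to $Y\mp y\ge2/\ell$ and, for $T_-$, also to $x<x_{y+\varepsilon}$. For $T_+$ we have $I_2=\Theta_+(y)$. For $T_-$ we have $I_2=\Theta_-(y-\varepsilon)$ if $y\ge\varepsilon$, and $I_2=\int_{-\infty}^{x'}dx/Y$ otherwise.

We evaluate $\langle I_1\rangle$ by (20) with a truncated $V$. Since $R(0,r)\le Cr$, the result is $G_-(y+\varepsilon)+O(1/\ell)$ or $G_+(y)+O(1/\ell)$. The mean of $I_2$ is $G_-(y-\varepsilon)$ or $G_+(y)$; for $T_-$ with $y<\varepsilon$ it tends to $G_-(0)$ by dominated convergence.

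By (23) and continuity, $G_\mp\ge c\ell^{-1/2}$ on $[0,\ell]$, and $G_-(y\pm\varepsilon)/G_-(y)\to1$ uniformly. Hence $\langle T_\mp\rangle/(t_NG_\mp(y))\to1$ uniformly for $y\le\ell$.

For fixed $y$, both $T_\mp/t_N$ and $\Theta_\mp(y)$ exceed $I_1$ up to a vanishing error, and all three have the same limiting mean. The differences thus tend to zero in mean. Since $I_2$ has bounded exponential moments,

$$T_\mp/t_N\ \to\ \Theta_\mp(y)\quad\text{in distribution and in all moments.}\tag{26}$$

*Loads with $y>\ell$ and $\Delta\to0$.* Put $\rho=b\sqrt y=(\Delta/\kappa s_S)^{1/2}$. Then $N\rho^3\ge cN^{1/20}$, so $\omega(\rho)=o(\rho^2)$ and $|\sigma-\sigma_S|=o(\rho)$.

At the load $\sigma_N$, Eq. (11) gives $\Gamma(D_S)=O(h\ln N)=o(\rho^2)$. Shifting the load by $\mp\Delta$ makes $\Gamma(D_S)=\mp\kappa\rho^2(1+o(1))$. By (6),

$$\Gamma=\kappa(v^2\mp\rho^2)+o(v^2+\rho^2),\qquad|v|\le\sqrt\rho .\tag{27}$$

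Outside this range there are $O(\rho^{-1/2}+\ln N)$ steps.

Above the failure point, each step in the range (27) changes $v^2+\rho^2$ by a vanishing fraction. The number of these steps is therefore asymptotic to $\int dv/[\kappa(v^2+\rho^2)]=\pi/(\kappa\rho)$. By (23) this is asymptotic to $t_NG_+(y)$.

Below the failure point, (27) gives $D_\infty=D_S-\rho(1+o(1))$. Put $\xi=D_\infty-D$. Expanding from $\Gamma(D_\infty)=0$, we find in the same range

$$\Gamma=\kappa\xi(\xi+2\rho)(1+o(1))+O(\omega(\xi)).\tag{28}$$

The last term is negligible down to $\xi$ of order $\xi_0=\ln^3N/(N\rho^2)$. The first step with $n_t\le H'=2\kappa\ln^3N/\rho$ therefore occurs at $\xi=\xi_0(1+o(1))$, and all later steps have $n_t\le2H'$. The number of earlier steps in the range (27) is asymptotic to

$$\int_{\xi_0}^{\sqrt\rho}\frac{d\xi}{\kappa\xi(\xi+2\rho)}\sim\frac{\ln(N\rho^3)}{2\kappa\rho}\sim t_NG_-(y).$$

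We must show that the remaining stage is shorter on average. Put $u^*=D_S-\rho/2$ and condition on all $U_i\ge u^*$. By (11), the maximum of $\Sigma_N$ is typically attained where $P(s)=D_S+O(b\ln N)>u^*$. We may thus replace $\sigma_N$ by the maximum over $P(s)\ge u^*$, which is fixed by the conditioning.

The other $U_i$, whose number we call $ND^*$, are independent and uniform on $[0,u^*)$. Now $n_{t+1}$ is binomial, with $N(D^*-D_{t+1})$ trials and success probability $(u_{t+1}-u_t)/(u^*-u_t)$. During the remaining stage we typically have

$$u^*-u_t\sim\frac\rho2,\qquad\frac{D^*-D_{t+1}}{u^*-u_t}=1+o(\rho),\qquad\varphi'=1-2\kappa\rho(1+o(1)).$$

The success probability is $O(H'/N\rho)=o(\rho)$. So $n_{t+1}$ is dominated by a Poisson variable of mean $(1-\kappa\rho)n_t$. Whether this domination holds is decided by the past, so the branching comparison is valid until its first violation, which typically never occurs.

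By (24), the comparison process survives $j$ steps with probability at most $H'\pi_j\le C\ln^3N/(e^{\kappa\rho j}-1)$. Its mean duration is $O(\rho^{-1}\ln\ln N)$. This is negligible, because $\ln(N\rho^3)\ge c\ln N$.

Combining the two cases, we have proved that for every sequence $\Delta=\Delta_N\to0$,

$$\boxed{\ \langle T_\mp\rangle=(1+o(1))\,t_N\,G_\mp(\Delta/\delta)+O(\ln N)\ }\tag{29}$$

with $G_\mp$ given by (22). This establishes the exponents $1/3$ and $2/3$ and the scaling form of [10]. The doubling at the failure point is the identity $G_+(0)=2G_-(0)$.

For uniform strengths and $N^{-2/3}\ll\Delta\ll1$, Eqs. (23) and (29) give

$$\langle T_-\rangle\sim\frac{\ln(N\Delta^{3/2})}{4\sqrt\Delta}.$$

This resolves the disagreement between [9] and [10]. The logarithm is present, but its argument is a function of the scaling variable, so it is compatible with the data collapse of [10]. The estimate of [9] is the leading term when $\ln(1/\Delta)\ll\ln N$.

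## 6 Susceptibility, specific heat, and fluctuation-dissipation theorem

By (13), in the scaling limit the variance of the damage is $b^2\operatorname{Var}x_y$. Its response to the stress is $(b/\delta)\chi(y)$, where $\chi(y)=-d\langle x_y\rangle/dy$.

Let $\Lambda=\mathrm{Ai}'/\mathrm{Ai}$, so that $\Lambda'+\Lambda^2=z$. Differentiating (19a) in $q$ at $q=\lambda=0$ gives

$$\langle x_y\rangle=\mathcal A[\Lambda(z+y)],\qquad\chi(y)=-\mathcal A[\Lambda'(z+y)],\qquad\langle x_y^2\rangle=\mathcal A\big[(\Lambda^2-\Lambda')(z+y)\big].\tag{30}$$

Eliminating $\Lambda^2$, we obtain an exact relation between fluctuations and response, valid for all $y\ge0$:

$$\boxed{\ \langle x_y^2\rangle=y-\mu+2\chi(y)\ }\tag{31}$$

Here $\mu=-\mathcal A[z]=-\langle\min X\rangle\approx1.255$ is the constant that also determines the mean shift of the strength [6, 14].

At $y=0$, symmetry gives $\langle x_0\rangle=0$, and integration by parts gives $\mathcal A[\Lambda']=2\mathcal A[\Lambda^2]$. Hence $\chi(0)=2\mu/3$. Equation (31) then gives $\operatorname{Var}x_0=\mu/3$, in agreement with the known value [14].

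For large $y$ we use $\Lambda(z)=-\sqrt z+O(1/|z|)$ and $\Lambda'(z)=-1/(2\sqrt z)+O(|z|^{-2})$. They give $\langle x_y\rangle\sim-\sqrt y$, which is $\beta=1/2$, and $\chi\sim1/(2\sqrt y)$. Moreover, since $\Lambda(z+y)-\Lambda(y)=O(|z|/\sqrt y)$,

$$\operatorname{Var}x_y-\chi(y)=\mathcal A[\Lambda(z+y)^2]-\mathcal A[\Lambda(z+y)]^2=O(1/y).$$

In physical units, the scaling limit therefore satisfies

$$N\operatorname{Var}D_\infty=\vartheta\,\mathcal R(y)\,\frac{\partial\langle D_\infty\rangle}{\partial\sigma},\qquad\vartheta=Nb\delta=\frac{s_S}{2\kappa}.\tag{32}$$

The ratio $\mathcal R=\operatorname{Var}x_y/\chi$ does not depend on $P$. It equals exactly $1/2$ at the failure point and tends to $1$ as $y\to\infty$. Thus the field conjugate to the damage is the stress itself, and $\vartheta$ plays the role of a temperature.

The same law holds in the order of limits used in [1], where $N\to\infty$ is taken at a small fixed $\Delta$. Let $D_\Delta$ be the smallest fixed point of $\varphi$ at the load $\sigma_S-\Delta$. At this point put $m=\varphi'$ and $k=s_S\partial_\sigma\varphi$, and write $\rho=D_S-D_\Delta$.

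The fixed point is simple and $\Sigma_N\to\Sigma$ uniformly, so $D_\infty\to D_\Delta$. Linearizing $\Gamma(D_\infty)=0$ with (5) and (10), we find that typically

$$\sqrt N\,(D_\infty-D_\Delta)=\frac{B(D_\Delta)-kB(D_S)}{1-m}+o(1).\tag{33}$$

As $\Delta\to0$ we have $1-m\sim2\kappa\rho$ and $k=1+O(\rho)$. The covariance $\langle B(u)B(u')\rangle=\min(u,u')-uu'$ shows that the numerator has variance $\rho+O(\rho^2)$. Since $dD_\Delta/d\sigma=k/[s_S(1-m)]$,

$$\lim_{N\to\infty}N\operatorname{Var}D_\infty\sim\frac1{4\kappa^2\rho}\sim\vartheta\,\frac{dD_\Delta}{d\sigma}\propto\Delta^{-1/2}.\tag{34}$$

If all samples instead receive the same load, the term $kB(D_S)$ in (33) is absent. The variance is then $D_\Delta(1-D_\Delta)/(1-m)^2\propto\Delta^{-1}$, which is Eq. (9) of [1]. The exponent $\gamma=1$ found there is thus produced by the sample-to-sample displacement of the spinodal. With this displacement removed, $\gamma=1/2$.

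In [1] the damage is also the analogue of the energy, so the specific heat is proportional to the same variance. With that definition, $\alpha=1/2$.

## 7 Conclusions

We have solved the spinodal scaling of the meanfield FBM for a general strength distribution with a quadratic maximum of the stress-strain curve. The damage and the relaxation time converge, with all moments, to variables whose distributions are given by Eq. (19).

The mean relaxation time follows the single formula (29) throughout the critical region. It is of order $N^{1/3}$ at the failure point and doubles across it. Farther away it crosses over to $\Delta^{-1/2}\ln(N\Delta^{3/2})$ below the failure point and to $\Delta^{-1/2}$ above it.

When the load is measured from the strength of each sample, fluctuations and response obey Eqs. (31), (32), and (34). The exponents at constant stress become $\alpha=\beta=\gamma=1/2$, and $\alpha+2\beta+\gamma=2$ holds. Local load sharing and degenerate maxima are not covered by these results.
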